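\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\mult}{\operatorname{mult}}

\title{Uniform bounds for linear generation of effective cycles\\ on linear blowups of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Few tools are available for computing cones of effective cycles of intermediate dimension, and the familiar properties of curves and divisors can fail for them \cite{DELV}. Blowups of projective space along linear subspaces are a basic test case. The first question about such a blowup is whether its cone of $k$-cycles is \emph{linearly generated}, that is, spanned by classes of linear subvarieties.

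For $r$ very general points in $\PP^n$, Coskun--Lesieutre--Ottem \cite{CLO} proved linear generation when $r\le 2n-k+1$ and disproved it when $r\ge 2^{n-k+1}+k$. The second bound is sharp for curves and divisors, but Bini--Ugaglia \cite{BU} recently showed that it is not sharp for surfaces in $\PP^4$. They also found an exponential sufficient condition for point blowups of $(\PP^1)^n$. For $\PP^n$ and $k\ge2$, the sufficient conditions that we know of in the literature are linear in $n$. When $r$ is large enough, the cones are not even polyhedral, by Laface--Ugaglia \cite{LU}. Pintye and Prendergast-Smith \cite{PPS} treated lines in $\PP^4$ and $\PP^5$, and asked for uniform bounds guaranteeing linear generation when the centres are general linear subspaces of any dimension.

In this paper we answer their question. Our main result, Theorem \ref{theorem-main}, applies to $k$-cycles on the blowup of $\PP^n$ along $r$ general linear subspaces of dimension at most $m$. It says that the cone is linearly generated whenever
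\[
r\sum_{j=0}^m\binom Nj k^{-j}<\Bigl(1+\frac1k\Bigr)^N,\qquad N=n+1-3(k+1)(m+1)\ge1 .
\]
So for every $k$ and $m$, linear generation survives the blowup of \emph{exponentially many} subspaces. A second form of the bound remains useful when $k$ grows with $n$. Theorem \ref{theorem-failure} gives bounds of the same shape in the opposite direction. Finally, Theorem \ref{theorem-codim} shows that in small codimension, linear generation ends just after the toric range. For points it determines the threshold exactly: the bound $2n-k+1$ is sharp in every fixed codimension once $n$ is large.

The table collects these results for subspaces of dimension $m$. In it $\nu=(n+1)/((k+1)(m+1))$, and $\gamma>0$ depends only on $k$ and $m$.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l||l|l}
range & linearly generated & not linearly generated\\ \hline\hline
$k,m$ fixed, $n\gg0$ & $r\le\gamma(1+1/k)^n/n^m$ \ {\tiny\ref{theorem-main}} & $r\ge(k+1)^{n/k}+n^2/k$ \ {\tiny\ref{theorem-failure}}\\
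$\nu\ge1$ & $r\le(k+1)2^{\nu-5}$ \ {\tiny\ref{theorem-main}} & $r\ge k(64n/k)^{2n/k}$ \ {\tiny\ref{theorem-failure}}\\
$n-k,m$ fixed, $n\gg0$ & $(m+1)r\le n+1$ \ {\tiny\ref{prop-toric}} & $(m+1)r\ge 2n-k+2m+2$ \ {\tiny\ref{theorem-codim}}
\end{tabular}
\end{center}

In particular, for fixed $m$ the threshold is $O(n)$ precisely when $k/n$ stays away from zero. This gives a quantitative form of the pattern observed in \cite{CLO,PPS}, that cycles of low dimension stay linear for longer. For curves, the threshold has order exactly $2^n/n^m$. For fixed $k\ge2$ we do not determine the base of the exponential, which we only place between $1+1/k$ and $(k+1)^{1/k}$. Our bounds also say nothing about the cases in $\PP^4$ and $\PP^5$ left open in \cite{PPS}.

For points, linear generation amounts to the nefness of one class. For larger centres, the dual of the linear cone has many generators, and we avoid computing them. Instead we attach to a subvariety one probability distribution for each centre. Its class is linear if these distributions can be coupled so that their sum never exceeds $k+1$. We cut the subvariety with a hypersurface that behaves almost like a hyperplane through all the centres, obtain a coupling by induction, and correct it using the Khovanskii--Teissier inequalities. The model for this is the argument of \cite[Section 3]{CLO}, which cuts with an actual hyperplane and then takes cones.

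\section{Preliminaries}

The ground field $K$ is algebraically closed of characteristic zero. ``General'' refers to a dense Zariski open set of configurations.

\subsection{Intersection theory}

Let $n\ge\max(2,2m+1)$ and $1\le k\le n-1$. We write $\pi\colon X=X^n_r\to\PP^n$ for the blowup along general linear subspaces $L_1,\dots,L_r$ of dimensions $m_i\le m$. These subspaces are disjoint. Let $H$ be the pullback of the hyperplane class, let $E_i$ be the exceptional divisors, and put $H_i=H-E_i$. The class $H_i$ is basepoint free, since it defines the projection from $L_i$. On $E_i\cong L_i\times\PP^{n-m_i-1}$, the classes $H$ and $H_i$ restrict to the hyperplane classes of the two factors. We have $E_iE_l=0$ for $i\ne l$, and
\begin{equation}\label{eq-top}
H^jH_i^{n-j}=1\ \text{ for } j>m_i,\qquad H^jH_i^{n-j}=0\ \text{ for } j\le m_i .
\end{equation}

Let $N_k(X)$ be the real vector space of numerical classes of $k$-cycles. The Chow ring of $X$ is generated by $H$ and the $E_i$, so a class $\alpha\in N_k(X)$ is determined by the numbers
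\[
\deg\alpha=H^k\cdot\alpha,\qquad a_{i,j}(\alpha)=\bigl(H^k-H^{j-1}H_i^{k-j+1}\bigr)\cdot\alpha\quad(1\le i\le r,\ 1\le j\le k).
\]
We set $a_{i,k+1}=0$. The class defining $a_{i,j}$ is divisible by $E_i$, and
\begin{equation}\label{eq-diff}
a_{i,j}(\alpha)-a_{i,j+1}(\alpha)=E_iH^{j-1}H_i^{k-j}\cdot\alpha .
\end{equation}
Subvarieties are always irreducible.

\begin{lemma}\label{lemma-distribution}
Let $V\subset X$ be a $k$-dimensional subvariety contained in no $E_i$, and let $d=\deg[V]$.
\begin{enumerate}
\item[(a)] There is a probability distribution $p_i$ on $\{0,\dots,\min(k,m_i+1)\}$ such that $a_{i,j}([V])=d\sum_{l\ge j}p_i(l)$ for $1\le j\le k$.
\item[(b)] We have $p_i(0)\,p_i(j+1)\le p_i(j)$ for all $j\ge1$.
\item[(c)] We have $a_{i,1}([V])\ge\mult_x\pi(V)$ for every $x\in L_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a): Put $p_i(0)=H_i^k\cdot[V]/d$ and $p_i(j)=E_iH^{j-1}H_i^{k-j}\cdot[V]/d$ for $1\le j\le k$. These numbers are non-negative, and they vanish for $j>m_i+1$. Now use (\ref{eq-diff}).

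(b): We may assume $j\le k-1$. The partial sums $F(j)=p_i(0)+\dots+p_i(j)$ equal $H^jH_i^{k-j}\cdot[V]/d$. The Khovanskii--Teissier inequalities for two nef classes on a projective variety \cite[Section 1.6]{Laz} give $F(j)^2\ge F(j-1)F(j+1)$. Equivalently, $F(j)p_i(j)\ge F(j-1)p_i(j+1)$. The claim follows because $F(j)\le1$ and $F(j-1)\ge p_i(0)$.

(c): Work on a variety dominating both $X$ and the blowup of $\PP^n$ at $x$, with exceptional divisor $E_x$. The classes $H_i$ and $H-E_x$ are nef. Their difference $E_i-E_x$ is effective and does not contain the transform of $V$. Hence $H_i^k\cdot[V]\le(H-E_x)^k\cdot[V]=d-\mult_x\pi(V)$.
\end{proof}

\subsection{Cones of cycles}\label{subsection-cones}

The cone $\Eff_k(X)$ is the closed convex cone spanned by the classes of $k$-dimensional subvarieties. The cone $\Lin_k(X)$ is spanned by the finitely many classes of \emph{linear} subvarieties, of which there are three kinds:
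\begin{enumerate}
\item[(i)] The proper transform of a $k$-plane $\Lambda$ contained in no $L_i$. Put $e_i=\dim(\Lambda\cap L_i)+1$, so $e_i=0$ if the intersection is empty. The class has degree $1$, with $a_{i,j}=1$ for $j\le e_i$ and $a_{i,j}=0$ otherwise, because projection from $L_i$ maps $\Lambda$ onto a $(k-e_i)$-plane.
\item[(ii)] A product of linear spaces $\PP^{j-1}\times\PP^{k-j+1}\subset E_i$ with $1\le j\le k$. Here the degree is $0$, and the only nonzero invariant is $a_{i,j}=-1$.
\item[(iii)] A linear space $\PP^k\times\{\text{point}\}\subset E_i$. The degree is $1$, the numbers $a_{i,1},\dots,a_{i,k}$ equal $1$, and the other invariants vanish.
\end{enumerate}
We call $\Eff_k(X)$ \emph{linearly generated} if it equals $\Lin_k(X)$. By pushing forward, this property is preserved when some of the $L_i$ are discarded.

\begin{lemma}\label{lemma-schubert}
Let $c=n-k$. Every $k$-plane satisfies $\sum_ie_i(c-m_i-1+e_i)\le(k+1)c$.
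\end{lemma}
\begin{proof}
The summands are the codimensions of the Schubert varieties $\{\dim(\Lambda\cap L_i)\ge e_i-1\}$, and the Grassmannian has dimension $(k+1)c$. Apply Kleiman's transversality theorem \cite{Kle}.
\end{proof}

Linear subspaces are \emph{independent} if the sum of the corresponding vector spaces is direct. A \emph{$k$-pattern} is an integer vector $e=(e_1,\dots,e_r)$ with $0\le e_i\le\min(k,m_i+1)$ and $\sum e_i\le k+1$.

\begin{lemma}\label{lemma-patterns}
Suppose $(k+2)(m+1)\le n+1$. Then the vectors $e$ occurring in (i) are exactly the $k$-patterns. If $\lambda_e$ denotes the corresponding class, then $\Lin_k(X)$ is spanned by the $\lambda_e$ and the classes of kind (ii).
\end{lemma}
\begin{proof}
Any $k+2$ of the $L_i$ are independent. So a $k$-plane meets at most $k+1$ of them, and $\sum e_i\le k+1$. Conversely, given a pattern, take the span of $e_i$ independent points of each $L_i$ and $k+1-\sum e_i$ general points of $\PP^n$. By independence, this $k$-plane meets every $L_i$ in dimension exactly $e_i-1$. A class of kind (iii) equals $\lambda_e$ for the pattern whose only nonzero entry is $e_i=k$.
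\end{proof}

For $k=0$ we take $\lambda_0$ to be the class of a point, so that $\Eff_0(X)$ is trivially linearly generated.

\subsection{Toric varieties}

\begin{proposition}\label{prop-toric}
If $\sum(m_i+1)\le n+1$, then $\Eff_k(X)$ is linearly generated.
\end{proposition}
\begin{proof}
The $L_i$ are independent, so we can take them to be coordinate subspaces. Then $X$ is toric and its torus-invariant subvarieties are linear. These span the effective cones \cite[Proposition 3.1]{Li}.
\end{proof}

\section{Hypersurfaces of high multiplicity}

This section supplies the hypersurfaces with which we will cut cycles. We first prove that they exist, and then that they can be moved off a given subvariety.

Let $0<\varepsilon\le1$. We say that $(N,r,m)$ \emph{admits} $\varepsilon$ if $N>m$ and the following holds over every algebraically closed field of characteristic zero: for any $r$ linear subspaces of $\PP^N$ of dimension at most $m$, some hypersurface of some degree $t$ has multiplicity at least $\varepsilon t$ along each of them. This property persists if we decrease $\varepsilon$ or $r$. It also persists if we increase $N$, as one sees by projecting from a general point and taking a cone.

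\begin{lemma}\label{lemma-count}
If $N>m$ and $r\sum_{j=0}^m\binom Nj(1-\varepsilon)^j\varepsilon^{N-j}<1$, then $(N,r,m)$ admits $\varepsilon$.
\end{lemma}
\begin{proof}
We may assume that the subspaces have dimension $m$. In suitable coordinates, a form of degree $t$ has multiplicity at least $\varepsilon t$ along an $m$-plane when it contains no monomial of degree less than $\varepsilon t$ in the first $N-m$ variables. As $t\to\infty$, the proportion of such monomials tends to the probability that at least $N-m$ out of $N$ independent uniform points of $[0,1]$ lie below $\varepsilon$. This is the sum in the statement. So for large $t$ there are fewer conditions than coefficients.
\end{proof}

This count is wasteful when $\varepsilon$ is very close to $1$. To improve it we use apolarity \cite{EI}. Let $S$ be the graded ring of differential operators with constant coefficients, and let $\ell_i\in S_1$ be the derivative in the direction of a point $x_i$. A form $F$ of degree $t\ge a$ has multiplicity at least $t-a+1$ at $x_i$ if and only if $\ell_i^aF=0$. So a nonzero form with this multiplicity at $x_1,\dots,x_R$ exists if and only if the ideal $(\ell_1^a,\dots,\ell_R^a)$ does not contain $S_t$.

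\begin{lemma}\label{lemma-powers}
Let $R,b\ge1$ be integers and let $q>0$ be real. If $\binom{R+b-1}{b}<(1+b/q)^N$, then $(N,R,0)$ admits $q/(q+1)$.
\end{lemma}
\begin{proof}
After increasing $q$ slightly, we may assume that it is rational. Suppose the conclusion fails for the points $x_1,\dots,x_R$. Take $a\ge1$ with $qa$ an integer, and let $Q$ be the span of the $\ell_i^a$. Then $S_{(q+1)a}=QS_{qa}$, and by induction $S_{(q+b)a}=Q^bS_{qa}$. Therefore
\[
\dim S_{(q+b)a}\le\binom{R+b-1}{b}\dim S_{qa}.
\]
Letting $a\to\infty$ contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lemma-half}
Let $M\ge2$ and $u\ge1$. For any $M+u$ points of $\PP^{M-1}$, there is a hypersurface of some degree
$t\ge M/2-\sqrt{(u+2)M\log(M+1)}$
with multiplicity at least $t-1$ at all of them.
\end{lemma}
\begin{proof}
If the points lie on a hyperplane, take a multiple of it. Otherwise, assume that $\ell_1,\dots,\ell_M$ form a basis of $S_1$. The algebra $A=S/(\ell_1^2,\dots,\ell_M^2)$ has $\dim A_j=\binom Mj$. Let $Q\subset A_2$ be spanned by the remaining $u$ squares, and let $t\ge1$ be the top degree of $A/(Q)$. By apolarity there is a hypersurface of degree $t$ with the required multiplicities.

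We have $A_{t+1}=QA_{t-1}$, so $A_{t-1+2b}=Q^bA_{t-1}$ for all $b\ge1$. If $t\ge M/2$ we are done. If not, choose $b$ so that $t-1+2b$ is $\lfloor M/2\rfloor$ or $\lfloor M/2\rfloor+1$. Using Hoeffding's inequality in the last step, we get
\[
\frac{2^M}{(M+1)^2}\le\binom M{t-1+2b}\le(M+1)^u\binom M{t-1}\le(M+1)^u\,2^M\exp\Bigl(-\frac{2(M/2-t)^2}{M}\Bigr).
\]
This gives the bound on $t$.
\end{proof}

We will pass from points to linear spaces by the following remark.
\begin{itemize}
\item[$(*)$] A form of degree $t$ with multiplicity at least $t-a$ at $s$ independent points has multiplicity at least $t-sa$ along their span.
\end{itemize}
Indeed, if these are coordinate points, each of the corresponding $s$ variables occurs with exponent at most $a$.

Next we move our hypersurfaces. The idea is that a hypersurface constructed without reference to one of the general points does not pass through it. Leaving out one point in this way is a known device for multipoint Seshadri constants; see K\"uchle \cite{Ku}.

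\begin{proposition}\label{prop-moving}
Let $N=n+1-3(k+1)(m+1)$, and suppose that $(N,r,m)$ admits $k/(k+1)$. Then the following holds for general $L_1,\dots,L_r$. Let $V\subset X$ be any subvariety that is contained in no $E_i$ and meets at least $3k+3$ of them. Let
\begin{equation}\label{eq-delta}
\delta_i=\frac{1-\theta_i}{k+1},\qquad\text{where } 0\le\theta_i\le1 \text{ and } \sum_i\theta_i\le2k+2 .
\end{equation}
Then the class $H-\sum(1-\delta_i)E_i$ is represented by an effective $\RR$-divisor whose support does not contain $V$.
\end{proposition}
\begin{proof}
Put $\varepsilon=k/(k+1)$. Let $B$ be a set of at most $3k+2$ indices, and let $l\notin B$. We claim that every point of $L_l$ is missed by a hypersurface, of some degree $t$, which has multiplicity $t$ along $L_i$ for $i\in B$ and multiplicity at least $\varepsilon t$ along $L_i$ for all $i\ne l$.

Write each $L_i$ as the span of $m_i+1$ points. We first take the coordinates of all these points to be independent indeterminates. Let $z$ be one of the points spanning $L_l$, and let $Z\subset L_l$ be the span of the others, which is empty if $m_l=0$. Work over the algebraic closure of the field generated by the coordinates of all points except $z$. Since $(3k+2)(m+1)+m=n-N$, we can choose a linear space $\Pi$ of dimension $n-N-1$ containing $Z$ and the $L_i$ with $i\in B$. Since $N>m$, a general such $\Pi$ misses the $L_i$ with $i\notin B\cup\{l\}$. Project these $L_i$ from $\Pi$ to $\PP^N$, apply the hypothesis to their images, and let $G_z$ be the cone with vertex $\Pi$ over the resulting hypersurface. It has the required multiplicities. Its field of definition shows that $z\notin G_z$. As it is a cone whose vertex contains $Z$, we get $G_z\cap L_l=Z$ as sets.

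The existence of such a hypersurface of a given degree is a constructible condition on the points. It therefore holds for general points over $K$, simultaneously for the finitely many choices of $B$, $l$ and $z$. The spaces $Z\subset L_l$ have no common point, so the claim follows.

Now let $I$ be a set of at most $2k+2$ indices. Choose a set $J$ of $k+1$ indices, disjoint from $I$, such that $V$ meets $E_l$ for all $l\in J$. For each $l\in J$, apply the claim to $B=(I\cup J)\setminus\{l\}$ and a point of $\pi(V)\cap L_l$. This gives a hypersurface $G_l$ not containing $\pi(V)$. The divisor
\[
G=\frac1{k+1}\sum_{l\in J}\frac{G_l}{\deg G_l}
\]
has degree $1$. Its multiplicity along $L_i$ is $1$ for $i\in I$, and at least $\varepsilon$ for every $i$. For $i\in J$, this is because $k$ of the $k+1$ terms have full multiplicity. Hence $\pi^*G-\sum_{i\in I}E_i-\varepsilon\sum_{i\notin I}E_i$ is effective, and its support does not contain $V$.

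This proves the proposition when $\theta$ is the indicator vector of $I$. Every $\theta$ allowed in (\ref{eq-delta}) is a convex combination of such vectors.
\end{proof}

\section{\texorpdfstring{$k$-cycles on $X^n_r$: linear generation}{k-cycles: linear generation}}\label{section-main}

We now prove the main result, by induction on $k$. We first describe what cutting does to the distributions of Lemma \ref{lemma-distribution}.

Let $p$ be a probability distribution on $\{0,\dots,k\}$, with mean $\mu(p)$, and let $0\le\eta\le1$. Write $p^\eta$ for the distribution obtained by lowering each positive value by one with probability $\eta$. Thus
\begin{equation}\label{eq-lower}
p^\eta(0)=p(0)+\eta p(1),\qquad p^\eta(j)=(1-\eta)p(j)+\eta p(j+1)\quad(j\ge1).
\end{equation}

\begin{lemma}\label{lemma-cut}
In the situation of Proposition \ref{prop-moving}, suppose that $\dim V=k$ and that $\Eff_{k-1}(X)$ is linearly generated. Let $p_i$ be the distributions attached to $V$. Then there is a random vector $f=(f_1,\dots,f_r)$ such that $f_i$ has distribution $p_i^{\delta_i}$ and $\sum f_i\le k$ always.
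\end{lemma}
\begin{proof}
Put $\alpha=[V]/\deg[V]$ and $D=H-\sum(1-\delta_i)E_i$. The class $\beta=D\cdot\alpha$ is effective by Proposition \ref{prop-moving}, so it lies in $\Lin_{k-1}(X)$. Put $q_i=(1-\delta_i)p_i(k)=p_i^{\delta_i}(k)$. By (\ref{eq-diff}), we have $\deg\beta=1-\sum q_i$.

To compute $a_{i,j}(\beta)$ we may replace $D$ by $\delta_iH+(1-\delta_i)H_i$, because $E_iE_l=0$ for $l\ne i$. For $1\le j\le k-1$ this gives
\[
a_{i,j}(\beta)=\delta_ia_{i,j+1}(\alpha)+(1-\delta_i)\bigl(a_{i,j}(\alpha)-a_{i,k}(\alpha)\bigr)=\sum_{l\ge j}p_i^{\delta_i}(l)-q_i .
\]

By Lemma \ref{lemma-patterns}, we can write $\beta$ as a non-negative combination $\sum_g\gamma_g\lambda_g$ over $(k-1)$-patterns $g$, plus a non-negative combination of classes of kind (ii). Taking degrees shows that $\sum\gamma_g+\sum q_i=1$. Define a random vector $\tilde f$ as follows. With probability $\gamma_g$ it equals $g$. With probability $q_i$ its $i$-th entry is $k$ and its other entries are zero. Then $\sum\tilde f_i\le k$ always. Classes of kind (ii) have non-positive invariants, so
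\[
\Pr(\tilde f_i\ge j)\ge\sum_{l\ge j}p_i^{\delta_i}(l)\qquad(1\le j\le k).
\]
In other words, $\tilde f_i$ stochastically dominates $p_i^{\delta_i}$. We can therefore decrease each entry at random to obtain $f_i\le\tilde f_i$ with exactly this distribution.
\end{proof}

\begin{theorem}\label{theorem-criterion}
Let $N=n+1-3(k+1)(m+1)$. If $(N,r,m)$ admits $k/(k+1)$, then $\Eff_k(X^n_r)$ is linearly generated.
\end{theorem}
\begin{proof}
If $k\ge2$, the hypothesis for $k$ implies the one for $k-1$. So by induction we may assume that $\Eff_{k-1}(X)$ is linearly generated. Since $N>0$, any $3k+3$ of the $L_i$ are independent, and Lemma \ref{lemma-patterns} applies. The cone $\Lin_k(X)$ is closed, so it suffices to show that it contains the class of every $k$-dimensional subvariety $V$.

This is clear if $V$ lies in some $E_i$, because $E_i$ is a product of projective spaces. So assume that $V$ lies in no $E_i$.

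Suppose that $V$ meets at most $3k+2$ of the $E_i$. Let $X'$ be the blowup along the corresponding subspaces only. By Proposition \ref{prop-toric}, the class of the image of $V$ in $X'$ is a non-negative combination of the generators in Lemma \ref{lemma-patterns}. The invariants of $V$ at all other indices vanish. Extending patterns by zero therefore gives the same expression for $[V]$ on $X$.

Finally, suppose that $V$ meets at least $3k+3$ of the $E_i$, and let $p_i$ be its distributions. We apply Lemma \ref{lemma-cut} twice. First take all $\theta_i=0$. Since $\mu(p^\eta)\ge(1-\eta)\mu(p)$, we find $\frac k{k+1}\sum\mu(p_i)\le k$, that is,
\begin{equation}\label{eq-mean}
\sum_i\mu(p_i)\le k+1 .
\end{equation}
Now take $\theta_i=\min(1,2-2p_i(0))$. As $1-p_i(0)\le\mu(p_i)$, inequality (\ref{eq-mean}) gives $\sum\theta_i\le2k+2$. So Lemma \ref{lemma-cut} applies with
\[
\delta_i=\frac{\max(0,2p_i(0)-1)}{k+1}.
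\]
Together with (\ref{eq-mean}) and Lemma \ref{lemma-distribution}(b), this verifies the hypotheses of the packing lemma, Lemma \ref{lemma-packing}. It provides a random vector $e$ such that $e_i$ has distribution $p_i$ and $\sum e_i\le k+1$ always. The values of $e$ are $k$-patterns. Comparing invariants, we conclude that
\[
[V]=\deg[V]\cdot\EE(\lambda_e)\in\Lin_k(X).\qedhere
\]
\end{proof}

\begin{theorem}\label{theorem-main}
Let $X^n_r$ be the blowup of $\PP^n$ along $r$ general linear subspaces of dimension at most $m$. Put $w=(k+1)(m+1)$, $N=n+1-3w$ and $\nu=(n+1)/w$. Then $\Eff_k(X^n_r)$ is linearly generated in each of the following cases:
\begin{enumerate}
\item[(a)] $N\ge1$ and $\displaystyle r\sum_{j=0}^m\binom Njk^{-j}<\Bigl(1+\frac1k\Bigr)^N$;
\item[(b)] $\nu\ge1$ and $r\le(k+1)\,2^{\nu-5}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): For $r\ge1$ the inequality forces $N>m$, and it is the hypothesis of Lemma \ref{lemma-count} with $\varepsilon=k/(k+1)$. Apply Theorem \ref{theorem-criterion}.

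(b): Put $y=r/(k+1)$ and $R=r(m+1)=yw$. If $y\le\nu$, then Proposition \ref{prop-toric} applies. Otherwise $1\le\nu<y\le2^{\nu-5}$, which forces $y>\nu>8$. Writing $\mathrm e$ for Euler's number, we then have
\[
\binom{R+w-1}{w}\le\bigl(\mathrm e(y+1)\bigr)^w<(4y)^w\le2^{(\nu-3)w}=2^N .
\]
By Lemma \ref{lemma-powers} with $b=q=w$, the triple $(N,R,0)$ admits $1-1/(w+1)$. Given $r$ subspaces of $\PP^N$ of dimension at most $m$, apply this to independent points spanning each of them. By $(*)$, the triple $(N,r,m)$ admits $1-(m+1)/(w+1)$, which exceeds $k/(k+1)$. Apply Theorem \ref{theorem-criterion} again.
\end{proof}

The dimension of the centres may grow with $n$. For fixed $k$ and $m\le n/(5k+5)$, we have $m/N\le1/(2k+2)+o(1)$. The binomial tail in Lemma \ref{lemma-count} is then exponentially small, so (a) still allows exponentially many subspaces.

\section{\texorpdfstring{$k$-cycles on $X^n_r$: failure of linear generation}{k-cycles: failure of linear generation}}

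To bound the threshold from above, we start with $\PP^n$ itself and cut it down one dimension at a time. Given points $x_1,\dots,x_r$ and a subvariety $V\subset\PP^n$, put
\[
\rho(V)=\frac1{\deg V}\sum_i\mult_{x_i}V .
\]

\begin{lemma}\label{lemma-ratio}
Suppose that no $k$-plane meets more than $\kappa\ge1$ of the $L_i$. If there are points $x_i\in L_i$ and a $k$-dimensional subvariety $V\subset\PP^n$ with $\rho(V)>\kappa$, then $\Eff_k(X)$ is not linearly generated.
\end{lemma}
\begin{proof}
Every linear class $\alpha$ satisfies $\sum_ia_{i,1}(\alpha)\le\kappa\deg\alpha$. Since $\rho(V)>1$, the variety $V$ contains at least two of the points, so it lies in no $L_i$. Its proper transform violates the inequality, by Lemma \ref{lemma-distribution}(c).
\end{proof}

It is enough to construct $V$ when the $x_i$ are \emph{generic}, meaning that their affine coordinates are independent indeterminates and that we work over the algebraic closure of the field they generate. Such a $V$ spreads out to general configurations of points over $K$, and general subspaces $L_i$ contain such a configuration.

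\begin{lemma}\label{lemma-descend}
Let the $x_i$ be generic. Let $V\subset\PP^n$ be a subvariety of dimension $j\ge2$ containing exactly $s\ge2$ of them. If $(n,s-1,0)$ admits $\varepsilon$, then there is a subvariety $V'$ of dimension $j-1$ with
\[
\rho(V')\ge\varepsilon(1-1/s)\rho(V)\ge\varepsilon(\rho(V)-1).
\]
\end{lemma}
\begin{proof}
Among the $s$ points, let $x$ be one where $V$ has the smallest multiplicity. Choose a hypersurface $G$ with multiplicity at least $\varepsilon\deg G$ at the other $s-1$ points, defined over the algebraic closure of the field generated by their coordinates. Then $x\notin G$, so $G$ meets $V$ properly. At every point, the multiplicity of the cycle $G\cdot V$ is at least the product of the multiplicities of $G$ and $V$ \cite[Section 12.4]{Fulton}. So some component $V'$ of this cycle satisfies the first inequality. The second holds because $\rho(V)\le s$.
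\end{proof}

\begin{theorem}\label{theorem-failure}
The cone $\Eff_k(X^n_r)$ is not linearly generated in either of the following cases:
\begin{enumerate}
\item[(a)] $(k+2)(m+1)\le n+1$ and $r\ge(k+1)^{n/k}+n^2/k$;
\item[(b)] $n-k\ge2m$ and $r\ge k\,(64n/k)^{2n/k}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a): We can take $\kappa=k+1$ in Lemma \ref{lemma-ratio}. Put $\eta=(1-1/r)r^{-1/n}$. Bernoulli's inequality gives
\[
(r\eta^{n-k})^{n/k}=r(1-1/r)^{n(n-k)/k}\ge r-n(n-k)/k>(k+1)^{n/k}.
\]
So it suffices to find, for $j=n,n-1,\dots,k$, a subvariety $V_j$ of dimension $j$ with $\rho(V_j)\ge r\eta^{n-j}$.

Take $V_n=\PP^n$. Suppose $V_j$ has been found for some $j>k$, and that it contains $s$ of the points. Then $s\ge\rho(V_j)>k+1$. If $s\le n+1$, then $s-1$ points lie on a hyperplane, so we can use Lemma \ref{lemma-descend} with $\varepsilon=1$. The resulting factor is
\[
1-1/s\ge(k+1)/(k+2)\ge(k+1)^{-1/k}>\eta .
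\]
If $s>n+1$, we can use $\varepsilon=s^{-1/n}$ by Lemma \ref{lemma-count}. The factor $(1-1/s)s^{-1/n}$ decreases for $s\ge n+1$, so it is again at least $\eta$. In both cases we obtain $V_{j-1}$.

(b): Each $L_i$ met by a $k$-plane contributes at least $c-m\ge c/2$ to the sum in Lemma \ref{lemma-schubert}. So the plane meets at most $2k+2$ of them, and we can take $\kappa=4k$. Put
\[
T=n/k,\qquad z=12+2\log_2T,\qquad x=2^{z/k},\qquad q=\frac1{x-1},\qquad b=\lceil q^2/n\rceil .
\]
Then $x^k=(64T)^2$ and $z\le12\sqrt T$. Also $q\le k/(z\log2)<k/8$, so $b\le k$ and $b\le q+1$. Moreover $b\ge k/(Tz^2)$. This is trivial if $z>k$, and if $z\le k$ it follows from $x\le1+z/k$.

Let $R$ be the largest integer with $\binom{R+b-1}b<(1+b/q)^n$. By Lemma \ref{lemma-powers}, the triple $(n,R,0)$ admits $1/x$. From
$(R/b)^b\le\binom{R+b-1}b$ and $1+b/q\le x^b$
we get $R<bx^n\le r$. We will use only $R$ of the points.

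For a lower bound on $R$, note that $(1+b/q)^n\le\binom{R+b}b\le(\mathrm e(R+b)/b)^b$. The function $\log(1+v)/v=\int_0^1(1+tv)^{-1}dt$ has derivative at least $-1/2$ for $v>0$. Therefore
\[
\frac nb\log\Bigl(1+\frac bq\Bigr)\ge n\log x-\frac{n(b-1)}{2q^2}\ge n\log x-\frac12 ,
\]
and so $R+b\ge\mathrm e^{-3/2}bx^n\ge bx^n/5$. It follows that
\begin{equation}\label{eq-final}
x^{k-n}(R+q)-q\ \ge\ \frac{bx^k}5-1-q\ \ge\ \frac{4096}{720}\,k-\frac98\,k\ >\ 4k .
\end{equation}

Since $qx=q+1$, Lemma \ref{lemma-descend} with $\varepsilon=1/x$ gives $\rho(V')+q\ge(\rho(V)+q)/x$. Starting from $\rho(\PP^n)=R$, we obtain subvarieties $V_j$ of dimension $j$ with $\rho(V_j)\ge x^{j-n}(R+q)-q$ for $k\le j\le n$. By (\ref{eq-final}), these numbers all exceed $4k$. Hence the condition $s\ge2$ holds at every step, and $V_k$ is the variety we need.
\end{proof}

\subsection*{Curves on $X^n_r$}

For curves, the self-intersection argument used in \cite{PPS} shows that Theorem \ref{theorem-main}(a) is sharp up to a factor depending only on $m$.

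\begin{proposition}
Suppose that all $m_i=m$ and that $3(m+1)\le n+1$. If $\Eff_1(X^n_r)$ is linearly generated, then $r\sum_{j=0}^m\binom nj\le2^n$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma-patterns}, the class $2H-\sum E_i$ is non-negative on $\Lin_1(X)$, so it is nef. By (\ref{eq-top}), its top self-intersection is
$2^n-\sum_i\bigl(2^n-(H+H_i)^n\bigr)=2^n-r\sum_{j=0}^m\binom nj$.
\end{proof}

\section{Cycles of small codimension}

When the codimension is small, the hypersurfaces of Lemma \ref{lemma-half} give a much more precise result. We make them meet properly by taking cones with general vertices.

\begin{theorem}\label{theorem-codim}
There is an absolute constant $C$ with the following property. Let $c\ge1$ and $n\ge C(c+m)^3\log n$. If $\sum_i(m_i+1)\ge n+c+2m+2$, then $\Eff_{n-c}(X^n_r)$ is not linearly generated.
\end{theorem}
\begin{proof}
Put $h=c+m$ and $k=n-c$. For large $C$ we have $k>m$. After discarding some subspaces, we may assume that
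\[
R:=\sum_i(m_i+1)=n+1+s,\qquad c+2m+1\le s\le c+3m+1 .
\]
We will separate an effective class from $\Lin_k(X)$ using $\sigma(\alpha)=\sum_{i,j}a_{i,j}(\alpha)$.

First consider a $k$-plane, and put $g_i=m_i+1-e_i$. The $i$-th summand in Lemma \ref{lemma-schubert} is
\[
(m_i+1-g_i)(c-g_i)=c(m_i+1)-g_i(c+m_i+1-g_i)\ge c(m_i+1)-hg_i .
\]
That lemma therefore gives $h\sum g_i\ge c(c+s)\ge c(2h+1)$. The value of $\sigma$ on the plane is $R-\sum g_i$. Classes of kind (ii) have $\sigma<0$, and kind (iii) does not occur. Hence
\begin{equation}\label{eq-sigma}
\sigma(\alpha)\le\bigl(R-c(2+1/h)\bigr)\deg\alpha\qquad\text{for all }\alpha\in\Lin_k(X).
\end{equation}

Now put $M=k+2$ and $u=R-M=s+c-1$, so that $1\le u\le3h$. Let
\[
t_0=M/2-\sqrt{(u+2)M\log(M+1)},\qquad\delta_i=(m_i+1)/t_0,\qquad D=H-\sum_i(1-\delta_i)E_i .
\]
We have $R/t_0=2+O\bigl(\sqrt{h\log n/n}\bigr)$ with an absolute implied constant, and $\sqrt{h\log n/n}\le1/(h\sqrt C)$. So for large $C$ we have $0<\delta_i<1$ and $\sum\delta_i=R/t_0<2+1/h$.

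We claim that $D\cdot[V]$ is effective for every subvariety $V\subset X$ of dimension greater than $k$. If $V\subset E_i$, this holds because $D$ restricts to $\delta_iH+(1-\delta_i)H_i$ on $E_i$. Otherwise, choose $m_i+1$ points spanning each $L_i$. A general linear projection $\PP^n\dashrightarrow\PP^{k+1}$ is defined at these $R$ points and is dominant on $\pi(V)$. Apply Lemma \ref{lemma-half} to the images of the points, and pull back. We obtain a hypersurface of degree $t\ge t_0$ that does not contain $\pi(V)$. By $(*)$, its multiplicity along $L_i$ is at least $t-m_i-1\ge(1-\delta_i)t$. So $D$ has an effective representative whose support does not contain $V$, which proves the claim.

Applying the claim $c$ times shows that $\alpha=D^c$ is effective. It has degree $1$, because $H^kE_i=0$. To compute $a_{i,j}(\alpha)$, we replace $D$ by $\delta_iH+(1-\delta_i)H_i$ and use (\ref{eq-top}). This gives $a_{i,j}(\alpha)=\Pr(m_i+1-B_i\ge j)$, where $B_i$ is binomial with parameters $c$ and $\delta_i$. Summing over $i$ and $j$, we get
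\[
\sigma(\alpha)\ge\sum_i(m_i+1-c\delta_i)>R-c(2+1/h).
\]
By (\ref{eq-sigma}), the class $\alpha$ does not lie in $\Lin_k(X)$.
\end{proof}

\begin{corollary}
Let $c\ge1$ and $n\ge Cc^3\log n$, with $n\ge2$. On the blowup of complex projective $n$-space at $r$ very general points, the cone of effective cycles of codimension $c$ is linearly generated if and only if $r\le n+c+1$.
\end{corollary}
\begin{proof}
By \cite[Theorem 4.5]{CLO}, the cone of $k$-cycles is linearly generated for $r\le2n-k+1$ very general points. The converse is Theorem \ref{theorem-codim} with $m=0$.
\end{proof}

\section{Appendix: a packing lemma}

Here we prove the combinatorial statement used in Theorem \ref{theorem-criterion}. One can think of a pattern as a bin of capacity $k+1$ holding items of sizes $e_i$. A bound on the total size does not by itself guarantee a packing: for example, items of size $2$ cannot fill a bin of odd capacity. The Khovanskii--Teissier inequalities supply enough small items. Perfect packing theorems of a similar flavour are known in the theory of bin packing \cite{CCG}, although we do not use them.

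\begin{lemma}\label{lemma-packing}
Let $p_1,\dots,p_r$ be probability distributions on $\{0,\dots,k\}$ such that
\[
\sum_i\mu(p_i)\le k+1,\qquad p_i(0)\,p_i(j+1)\le p_i(j)\quad(j\ge1).
\]
Put $\delta=1/(k+1)$ and $\delta_i=\delta\max(0,2p_i(0)-1)$. Suppose there is a random vector $f$ with marginal distributions $p_i^{\delta_i}$ and $\sum f_i\le k$. Then there is a random vector $e$ with marginal distributions $p_i$ and $\sum e_i\le k+1$.
\end{lemma}
\begin{proof}
We will find numbers $u_i(f)\ge0$, for each value of $f$ of positive probability, such that $\sum_iu_i(f)\le1$ and
\begin{equation}\label{eq-raise}
\EE\bigl(u_i(f)\,\mathbf 1_{f_i=j}\bigr)=\delta_ip_i(j+1)\qquad\text{for all $i$ and all } j\ge0 .
\end{equation}
Given $f$, we then raise at most one entry by $1$, choosing the $i$-th entry with probability $u_i(f)$. The resulting vector $e$ has $\sum e_i\le k+1$. By (\ref{eq-lower}) and (\ref{eq-raise}), its marginals are the $p_i$.

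When $f_i=j\ge1$, put
\[
u_i(f)=\frac{\delta_ip_i(j+1)}{(1-\delta_i)p_i(j)+\delta_ip_i(j+1)} .
\]
This gives (\ref{eq-raise}) for $j\ge1$. Since $\delta_i\le\delta p_i(0)$, we have $\delta_ip_i(j+1)\le\delta p_i(j)$. Together with $1-\delta_i\ge1-\delta$, this shows that $u_i(f)\le\delta$. The vector $f$ has at most $k$ nonzero entries, so
\[
U(f):=\sum_{i\,:\,f_i\ge1}u_i(f)\le k\delta<1 .
\]
Put $y=\delta\sum_ip_i(1)$. The bound on the means gives $y+2\delta\sum_i\sum_{j\ge2}p_i(j)\le1$. Hence $y\le1$ and
\[
\EE\,U(f)=\sum_i\delta_i\sum_{j\ge2}p_i(j)\le\frac{1-y}2 .
\]

It remains to choose $u_i(f)$ when $f_i=0$. This is a transportation problem. Each value $v$ of $f$ has a supply $\Pr(f=v)(1-U(v))$. Each index $i$ has a demand $\delta_ip_i(1)$, which must be met from values with $v_i=0$. By the weighted form of Hall's theorem \cite{Gale}, a solution exists provided that, for every set $A$ of indices, the total demand of $A$ is at most the total supply available to its members.

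We may assume that $A$ is nonempty and that $\delta_i>0$ for all $i\in A$. Let $z=\max_{i\in A}(2p_i(0)-1)$, so $0<z\le1$. The demand of $A$ is at most $yz$. Since $\Pr(f_i=0)\ge p_i(0)$, the values available to $A$ have total probability at least $(1+z)/2$. Their supply is therefore at least
\[
\frac{1+z}2-\EE\,U(f)\ \ge\ \frac{y+z}2\ \ge\ yz .
\]
So a solution exists. For $v_i=0$, let $u_i(v)$ be the amount sent from $v$ to $i$, divided by $\Pr(f=v)$. Then $\sum_iu_i(v)\le1$, and (\ref{eq-raise}) holds for $j=0$ as well.
\end{proof}

\end{document}
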